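# Nonuniqueness of smooth solutions to the BGK equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the BGK equation with constant collision frequency has non-unique smooth solutions in every dimension $n\ge2$. On the torus we construct a $C_c^\infty$ datum, whose density vanishes at exactly one point, with a continuum of global $C^\infty$ solutions that decay rapidly in velocity. In the whole space, the data for which uniqueness fails are dense among nonnegative $C_c^\infty$ functions. In a half-space, uniqueness fails for vacuum initial data and an arbitrarily small, smooth, compactly supported inflow.

## 1. Introduction

We study the BGK equation

$$\partial_tf+v\cdot\nabla_xf=M[f]-f,\qquad M[f]=\frac{\rho}{(2\pi T)^{n/2}}\,e^{-|v-u|^2/2T},\tag{1.1}$$

where $(\rho,\rho u,n\rho T)=\int(1,v,|v-u|^2)f\,dv$ and $M[0]=0$.

### Previous results

Perthame [1] constructed global solutions for data with finite mass, second moments and entropy. Perthame and Pulvirenti [2] propagated polynomially weighted $L^\infty$ bounds. They proved uniqueness in that class on the torus, assuming

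$$\int f_0(x-tv,v)\,dv\ge c>0.\tag{1.2}$$

Mischler [3] extended the theory to $\mathbb R^n$, again through a lower bound on the density. Park and Yun [4] obtained small-data uniqueness in $\mathbb R^3$ without a lower bound for certain collision frequencies $\rho^\alpha T^\beta$ with $\alpha>1/3$. This excludes (1.1).

In the negative direction, Lee, Park and Yun [5] showed that solutions of (1.1) can lose exponential velocity bounds instantly. Lee, Park, Son and Yun [6] proved such a loss for inflow into a vacuum half-space. Their solution is unique in a class with prescribed bounds on $(\rho,u,T)$. They point out that such bounds fail for other inflows, where compactness arguments cannot guarantee uniqueness.

For the hard-sphere Boltzmann equation, nonuniqueness of entropy solutions was recently announced in [7]. For $C_c^\infty$ data, however, that equation is locally well posed in weighted $L^\infty$ spaces; see for example [5].

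To my knowledge, it has remained open whether solutions of (1.1) are unique when vacuum is allowed, even for $C_c^\infty$ data. We show that they are not.

### New results

Let $n\ge2$. Call a global nonnegative mild solution *admissible* if it has finite mass and energy and $(1+|v|)^Nf$ is bounded on bounded time intervals for every $N$.

**Theorem 1.** There is a nonnegative $f_0\in C_c^\infty(\mathbb T^n\times\mathbb R^n)$, whose density is positive except at one point, for which (1.1) has a continuum of distinct solutions

$$f\in C^\infty([0,\infty)\times\mathbb T^n\times\mathbb R^n),\qquad f(0)=f_0 .$$

They are positive for $t>0$, and $(1+|v|)^N\partial^\alpha_{t,x,v}f$ is bounded on bounded time intervals for all $N$ and $\alpha$. Two of them differ on every interval $(0,\delta)$. Every nonnegative $C_c^\infty$ function that vanishes for $x$ in a nonempty open set is a $C^\infty$ limit of such data.

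**Theorem 2.** Every nonnegative function in $C_c^\infty(\mathbb R^n\times\mathbb R^n)$ is a limit in $C_c^\infty$ of nonnegative data having two admissible solutions that differ on every interval $(0,\delta)$.

**Theorem 3.** Consider the half-space $\{x_n>0\}$ with zero initial datum. There is a smooth, compactly supported inflow $g_{\rm in}\ge0$ with two admissible solutions that differ on every interval $(0,\delta)$. The inflow is supported in $\{v_n\ge\frac12\}$ and vanishes to infinite order at $t=0$.

Since (1.1) is homogeneous of degree one, the data can be made arbitrarily small.

Theorem 1 shows that (1.2) cannot be dropped: a single vacuum point destroys uniqueness. Smoothness, the conservation laws and the entropy inequality do not select a solution. The instability also affects positive data. The values at time $\delta$ of two of our solutions are positive and have the same limit in every polynomially weighted $C^k$ norm as $\delta\to0$, yet their evolutions stay apart.

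We do not treat $n=1$, density-dependent collision frequencies, or the particular case of Maxwellian inflow.

### The mechanism

The datum contains infinitely many thin, cold, parallel plates of gas, with diameters of order $r_j=8^{-j}$. At a time of order $r_j$, plate $j+1$ slides past plate $j$ across a gap of order $r_j^{1.51}$.

Suppose that particles from plate $j+1$ enter plate $j$ with relative density about $r_j$. Their relative speed is of order one, so they raise its temperature to about $r_j$. The relaxation term then re-emits a fraction of order $r_j$ of plate $j$ with thermal speed $r_j^{1/2}$. These particles travel a distance $r_j^{3/2}$, which exceeds the next gap. So a chain of ignitions can come in from $j=\infty$.

The harder point is that there is also a solution in which no plate ignites, although Maxwellian tails cross all the gaps instantly. We prove this with a barrier that isolates the thin edge layer of each plate.

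Producing nonuniqueness by a cascade from infinitely small scales is a familiar strategy; see [8, 9]. The only external results used in the proofs are the Schauder–Tychonoff theorem and the velocity averaging lemma.

### Conventions

The domain $\Omega$ is $\mathbb R^n$ or a torus of any period. On the torus, $|x|$ is the distance to $0$, and we use Euclidean coordinates near $0$. We write $x=(x',x_n)$ and $[v]=\max(1,|v|)$. Inequalities between measurable functions hold almost everywhere. A *characteristic* is a curve $\tau\mapsto(\tau,x-(t-\tau)v,v)$.

The construction depends on a large integer $j_0$, which determines a small time $t_0$. In Sections 2–6 the constants $C,c$ are independent of $j$ and $j_0$, and $j_0$ is taken as large as needed.

## 2. Weights and a Maxwellian estimate

Set $V=1/(2n)$ and $U=\{0,V\}^{n-1}\times\{0\}\subset\{|v|\le\frac12\}$. The following lemma refines the weighted estimate of [2].

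**Lemma 4.** Let $a\in U$, $0<s\le\ell\le1$ and $Q\ge1$. Let $h>0$ satisfy $\mu^{-Q}\le h(\mu R)/h(R)\le\mu^{-1}$ for all $\mu,R\ge1$. Put

$$d(v)=\operatorname{dist}(v,U)+s,\qquad e(v)=|v-a|+\ell,\qquad G(v)=\frac{h([v])}{e(v)^2d(v)^n}.$$

If $0\le g\le G$, then $M[g]\le(CQ)^Q\log(2/s)\,G$.

*Proof.* Normalize $h(1)=1$, so that

$$\int e^2G\,dv\le C\log(2/s).\tag{2.1}$$

Let $\rho>0,u,T$ be the fields of $g$, and put $\theta=\sqrt{2nT}$ and $Y=1+|v-u|/\theta$. Then $M[g]=C\rho\theta^{-n}\exp(-n(Y-1)^2)$. Also

$$Y^{Q+n+2}\exp(-n(Y-1)^2)\le(CQ)^Q.$$

So it suffices to prove

$$\rho\theta^{-n}\le C^Q\log(2/s)\,Y^{Q+n+2}G(v).\tag{2.2}$$

*Case $d(u)\ge6\theta$.* The functions $d$, $e$, $[\,\cdot\,]$ are 1-Lipschitz, and each is at least $2\theta$ at $u$. Hence $G\le C^QG(u)$ on the ball of radius $\theta$ about $u$, and $G(u)\le Y^{Q+n+2}G(v)$ for all $v$. By Chebyshev's inequality, this ball carries at least half the mass of $g$. This gives (2.2).

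*Case $d(u)<6\theta$.* With $\bar\theta=\max(1,\theta)$ we have

$$d(v)\le6\theta Y,\qquad e(v)\le(e(u)+\theta)Y,\qquad [v]\le7\bar\theta Y.$$

So (2.2) reduces to $\rho(e(u)+\theta)^2\le C^Q\log(2/s)\,h(\bar\theta)$.

If $\theta\le2$, this follows from $\rho(e(u)+\theta)^2\le C\int e^2g$ and (2.1). If $\theta>2$, then $e(u)\le d(u)+2\le7\theta$, and

$$\tfrac12\rho\theta^2\le\int|v|^2g\le\tfrac14\rho\theta^2+\int_{|v|>\theta/2}|v|^2G\le\tfrac14\rho\theta^2+Ch(\theta/2).$$

Hence $\rho\theta^2\le C^Qh(\theta)$, as required. ∎

Taking $s=\ell=1$ and $h$ a power recovers the estimate of [2]. For each integer $N\ge n+3$ there is $c_N\ge1$ such that

$$0\le g\le[v]^{-N}\ \Longrightarrow\ M[g]\le c_N[v]^{-N}.\tag{2.3}$$

For $0<s\le1$ define

$$w(s)=s^{2n+4}e^{-(\log\frac1s)^{3/2}},\qquad p(s)=\frac{sw'(s)}{w(s)}=2n+4+\tfrac32(\log\tfrac1s)^{1/2},\qquad q(s)=(\log\tfrac1s)^{3/4}.$$

The function $w$ vanishes to infinite order at $0$, and

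$$(s'/s)^{2n+4}\le w(s')/w(s)\le(s'/s)^{p(s)}\qquad(s\le s'\le1).\tag{2.4}$$

In particular, $w(Cs)\le s^{-o(1)}w(s)$ as $s\to0$.

Put

$$r=\min(1,|x|+t),\qquad z=\min(1,|x|+t[v]),$$

so that $z=r$ when $|v|\le1$. For $0<t\le t_0$, our basic weight is

$$B(t,x,v)=w(z)\,\big(\operatorname{dist}(v,U)+z^2\big)^{-n}\,[v]^{-q(t)}.$$

Along a characteristic, $z$ and $[v]^{-q(t)}$ are nondecreasing. With (2.4) this gives:

**(M)** The functions $z^{-4}B$, $B$, and $(b+z^2)^{-2}B$ for any constant $b\ge0$, are nondecreasing along characteristics.

Write $L(t)=t^{-1/2000}$.

**Corollary 5.** Let $t_0$ be small, and fix $x$ and $0<t\le t_0$. Let $G$ be either $z^{-4}B$, or $B\,(1+(|v-a|+\ell)^{-2})$ with $a\in U$ and $\ell\ge r^2$. Then $0\le g\le G$ implies $M[g]\le L(t)G$. Moreover,

$$\int[v]^2B\,dv\le Cw(r)\log(2/r).\tag{2.5}$$

*Proof.* We may assume $\ell\le1$, and in the first case we take $\ell=1$. Up to constants, $G$ has the form in Lemma 4 with $s=r^2$ and

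$$h(R)=z_R^{-k}\,w(z_R)\,R^{2-q(t)},\qquad z_R=\min(1,|x|+tR),\quad k\in\{0,4\}.$$

The logarithmic slope of $h$ lies in $[2-q(t),\,2+p(t)-q(t)]$. For small $t$ this interval is contained in $[-q(t),-1]$. The resulting constant is at most $(Cq(t))^{q(t)}\log(2/t^2)=t^{-o(1)}$. Finally, (2.5) follows from (2.1). ∎

## 3. The initial datum

Let $i(j)\in\{1,\dots,n-1\}$ be congruent to $j$ modulo $n-1$. Choose $a_j\in U$ so that $a_j$ and $a_{j+1}$ differ exactly in the coordinate $i(j)$. For $j\ge1$ set

$$r_j=8^{-j},\quad t_j=4r_j/V,\quad h_j=r_j^{1.51},\quad \eta_j=r_j^{1.4},\quad \rho_j=r_j^{-4}w(r_j),$$

and put $t_0:=t_{j_0}$. Define

$$P_j=\sum_{k\ge j}t_k(a_{k+1}-a_k),\qquad X_j(t)=P_j+ta_j.$$

Then $3r_j\le|P_j|\le5r_j$, and

$$X_j(t)-X_{j+1}(t)=(t-t_j)(a_j-a_{j+1}).\tag{3.1}$$

For $j\ge j_0$, *plate $j$* is the moving ellipsoid $\{y_j\le0\}$, where

$$y_j(t,x)=\left(\frac{|x'-X_j'(t)|^2}{r_j^2}+\frac{(x_n+4h_j)^2}{h_j^2}\right)^{1/2}-1 .$$

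Its double is $D_j(t)=\{x:y_j(t,x)\le1\}$.

Fix a smooth $\zeta:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,\frac14]$ and $1$ on $[\frac12,\infty)$. Fix a smooth probability density $\varphi$, supported in the unit ball and positive on $\{|v|\le\frac12\}$. Put

$$f_j(x,v)=\rho_j\,\zeta\!\left(-\frac{y_j(0,x)}{\eta_j}\right)r_j^{-2n}\,\varphi\!\left(\frac{v-a_j}{r_j^2}\right).$$

Each derivative of $f_j$ is $O(r_j^{-K}w(r_j))$ for some $K$ independent of $j$. Hence $\sum_{j\ge j_0}f_j$ is smooth and tends to $0$ in $C_c^\infty$ as $j_0\to\infty$.

Let $g\in C_c^\infty(\Omega\times\mathbb R^n)$ be any fixed background satisfying

$$0\le g(x,v)\le C\,w(\min(1,|x|))\,\mathbf 1_{|v|\le1}.\tag{3.2}$$

Our datum and its free transport are

$$f_0=g+\sum_{j\ge j_0}f_j,\qquad F^0(t,x,v)=f_0(x-tv,v).$$

Call plate $j$ *young* at time $t$ if $t\le t_{j-1}$, and *old* otherwise. Let $J(t)$ be the largest young index. For $a\in U$ set

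$$O_a(t)=\{x:\ |x'-ta'|\le Vt/4,\ |x_n|\le h_{J(t)}\}.$$

The following facts hold for $0<t\le t_0$.

**(G1)** The sets $D_j(t)$ lie in the disjoint slabs $-6h_j\le x_n\le-2h_j$. On $D_j(t)$ we have $r\ge|x-ta_j|\ge r_j$. If $j$ is young, also $r\le Cr_j$.

**(G2)** Along a characteristic of velocity $v$, the function $y_j$ changes at rate at most $|v-a_j|/h_j$.

**(G3)** If $j$ is old, then $D_j(t)\subset O_{a_j}(t)$, because $7r_j<Vt/4$ and $6h_j\le h_{J(t)}$. If $j$ is young, then $D_j(t)$ is at distance at least $h_j$ from every $O_a(t)$. Different sets $O_a(t)$ are at least $Vt/2$ apart. For $\tau\le t$ we have $O_a(\tau)+(t-\tau)a\subset O_a(t)$.

**(G4)** The free transport of $f_j$ is supported in $D_j(t)$. While $j$ is young, it is supported in $\{y_j<0\}$ and has density exactly $\rho_j$ on $\{y_j\le-\eta_j\}$.

To see (G4), note that by (G2) a velocity with $|v-a_j|\le r_j^2$ changes $y_j$ by at most $tr_j^{0.49}$. This is at most $1$, and it is below $\eta_j/4$ while $j$ is young.

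By (G1), (2.4) and (3.2),

$$f_j(x-tv,v)\le CB\,(|v-a_j|+r^2)^{-2},\qquad g(x-tv,v)\le CB.\tag{3.3}$$

In particular, $F^0\le Cz^{-4}B$.

## 4. The fixed-point framework

Put $F=e^tf$, and write

$$\mathcal DS(t,x,v)=\int_0^tS(\tau,x-(t-\tau)v,v)\,d\tau,\qquad F_S=F^0+\mathcal DS,\qquad \Phi(S)=\chi\,M[F_S].$$

Here $\chi\equiv1$, except in the proof of Theorem 3, where $\Omega=\mathbb R^n$ and $\chi=\mathbf 1_{\{x_n>-t\}}$. When $\chi\equiv1$, a fixed point $S$ of $\Phi$ gives the mild solution $f=e^{-t}F_S$ of (1.1).

Fix a large constant $E$ that exceeds $\|f_0\|_\infty$ and $\iint(1+|v|^2)f_0$. Let $\mathcal S$ be the set of measurable $S\ge0$ on $(0,\infty)\times\Omega\times\mathbb R^n$ such that

- **(a)** $S\le c_NEe^{c_Nt}[v]^{-N}$ for every integer $N\ge n+3$;
- **(b)** $\iint(1+|v|^2)S(t)\,dx\,dv\le Ee^t$;
- **(c)** $S\le t^{-0.001}z^{-4}B$ for $t\le t_0$.

This set is bounded, closed and convex in the Hilbert space $L^2(e^{-t^2-|x|}\,dt\,dx\,dv)$. It is therefore compact and metrizable in the weak topology. By (c) and (M),

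$$\mathcal DS\le2t^{0.999}z^{-4}B,\qquad F_S\le Cz^{-4}B\qquad(t\le t_0).\tag{4.1}$$

**Lemma 6.** The map $\Phi$ sends $\mathcal S$ into itself and is weakly continuous. Every nonempty closed convex $\Phi$-invariant subset of $\mathcal S$ contains a fixed point.

*Proof.* Condition (a) gives $F_S\le Ee^{c_Nt}[v]^{-N}$, so (a) is preserved by (2.3). Condition (b) is preserved because $M$ preserves mass and energy. By (4.1) and Corollary 5,

$$\Phi(S)\le CL(t)z^{-4}B\le t^{-0.001}z^{-4}B\qquad(t\le t_0),$$

so (c) is preserved.

Let $S_k\rightharpoonup S$ in $\mathcal S$. Then $F_{S_k}\rightharpoonup F_S$ in $L^2_{\rm loc}$. The averaging lemma [10] states that if $F_k$ and $(\partial_t+v\cdot\nabla_x)F_k$ are bounded in $L^2_{\rm loc}$, then $\int F_k\psi\,dv$ is relatively compact in $L^2_{\rm loc}$ for each $\psi\in C_c^\infty(\mathbb R^n)$. Together with the uniform decay in $v$, it shows that the moments of order at most two converge in $L^2_{\rm loc}$, and almost everywhere along a subsequence.

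Where the limiting density is positive, so is the limiting temperature, and the Maxwellians converge pointwise. Where it is zero, they tend to $0$ in $L^1_v$. By (a), $\Phi(S_k)\to\Phi(S)$.

The last assertion is the Schauder–Tychonoff theorem. ∎

We now construct two invariant subsets whose fixed points must differ.

## 5. The quiet solution

Put $\kappa_j=r_j^{-0.04}$ and $b_a(t,x)=t^{-1.49}\operatorname{dist}(x,O_a(t))$. If $j$ is young, then $\kappa_j\le Ct^{-0.04}$. With the convention $0^{-3}=\infty$, define

$$A_{\rm old}=\sum_{a\in U}\big(|v-a|+r^2+b_a\big)^{-2},$$

$$A=1+A_{\rm old}+\sum_{j\text{ young}}\mathbf 1_{\{y_j\le1\}}\min\left\{\frac{\kappa_j}{(|v-a_j|+r^2)^2},\ (y_j)_+^{-3}\right\}.$$

Let

$$\mathcal S_{\rm quiet}=\{S\in\mathcal S:\ \mathcal DS\le BA\text{ for }t\le t_0\}.$$

This set is closed and convex, and it contains $0$. By (3.3), (G3) and (G4), its elements satisfy $F_S\le CBA$ for $t\le t_0$.

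**Lemma 7.** Let $S\in\mathcal S_{\rm quiet}$ and $t\le t_0$. If $j$ is young and $y_j(t,x)\le-\eta_j$, then the fields of $F_S$ satisfy

$$|u-a_j|^2+nT\le r_j^{3.94}.\tag{5.1}$$

At every point,

$$M[F_S]\le CL(t)\,B\,\Big(t^{-0.04}+\mathbf 1_{|v|\le1}\Big(A_{\rm old}+\sum_j(H_j+H_j')\Big)\Big).\tag{5.2}$$

Here $H_j$ and $H'_j$ vanish unless $j$ is young and $y_j\le1$. In that case, with $\sigma=|v-a_j|$,

$$H_j=\min\left\{\frac{\kappa_j}{(\sigma+r^2)^2},\ |y_j|^{-3}\right\},\qquad H_j'=\frac{\kappa_j}{(\sigma+r^2)^2}\,\mathbf 1_{\{y_j\le-\eta_j,\ \sigma\le r_j^{1.95}\}}.$$

The gain over $A$ is that $H_j$ decays on both sides of the surface $y_j=0$.

*Proof.* Suppose first that $x$ lies in no young $D_j(t)$. By (G3), $b_a\ge1$ for all but at most one $a$. So $A$ is comparable to $1+(|v-a|+r^2+b_a)^{-2}$ for a single $a$. Corollary 5 gives $M[F_S]\le CLB(1+A_{\rm old})$. Since $A_{\rm old}\le C$ for $|v|\ge1$, this proves (5.2).

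Now let $x\in D_j(t)$ with $j$ young. By (G3), every $b_a$ is at least $cr_j^{0.02}$, so $A_{\rm old}\le C\kappa_j$. Hence

$$A\le C\kappa_j\big(1+(\sigma+\ell)^{-2}\big),\qquad \ell=r^2+\big(\kappa_j(y_j)_+^3\big)^{1/2}.\tag{5.3}$$

Corollary 5 gives

$$M[F_S]\le CLB\left(\kappa_j+\min\left\{\frac{\kappa_j}{(\sigma+r^2)^2},\ (y_j)_+^{-3}\right\}\right).\tag{5.4}$$

This implies (5.2) if $|v|\ge1$ or $y_j\ge0$. It also does so if $-\eta_j\le y_j\le0$, because then $|y_j|^{-3}\ge r_j^{-4.2}\ge\kappa_jr^{-4}$.

It remains to treat $y_j\le-\eta_j$. By (G4), (5.3) and (2.5),

$$\rho_j\le\rho\le r_j^{-5}w(r),\qquad \rho\,(|u-a_j|^2+nT)=\int\sigma^2F_S\,dv\le C\kappa_jw(r)\log(2/r).$$

Since $w(r)\le r_j^{-o(1)}w(r_j)$, we obtain (5.1).

If $\sigma\le r_j^{1.95}$, the minimum in (5.4) equals $H_j'$. If $\sigma>r_j^{1.95}$, then (5.1) gives $|v-u|\ge\sigma/2$ and $\sigma^2/T\ge r_j^{-0.04}$. Therefore

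$$M[F_S]\le\rho\,\sigma^{-n}(\sigma^2/T)^{n/2}e^{-\sigma^2/8T}\le w(r),$$

which is at most $CB$ for $|v|\le1$. ∎

The next lemma is an elementary case of the Remez inequality. It says that a characteristic ending outside a plate spends little time very close to its surface.

**Lemma 8.** Let $y(\tau)$ be the value of $y_j$ along a characteristic. Suppose that $y(t)\ge Y$, where $0<Y\le1$. Then

$$\int_0^tL(\tau)\,\big(Y/|y(\tau)|\big)^{3/7}\,d\tau\le CtL(t).$$

*Proof.* The function $P=y(2+y)$ is a polynomial in $\tau$ of degree at most two, and $P(t)\ge2Y$.

For $0<\varepsilon\le1$, let $\mu$ be the measure of $\{\tau\in[0,t]:|y(\tau)|\le\varepsilon Y\}$. On this set $|P|\le3\varepsilon Y$. If $\mu>0$, the set contains three points at mutual distances at least $\mu/4$. Lagrange interpolation at these points gives $2Y\le C(t/\mu)^2\varepsilon Y$. Thus $\mu\le C\sqrt\varepsilon\,t$.

It follows that $\int_0^t(Y/|y|)^{10/21}d\tau\le Ct$, because $10/21<1/2$. Hölder's inequality with exponents $10$ and $10/9$ completes the proof. ∎

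**Proposition 9.** The set $\mathcal S_{\rm quiet}$ is invariant under $\Phi$.

*Proof.* We integrate (5.2) along the characteristic ending at $(t,x,v)$. We will show that the result is at most $Ct^{0.08}\log(1/t)\,BA$, which is at most $BA$ for $t\le t_0$. Quantities without an argument are evaluated at $(t,x,v)$.

*The first term.* By (M), it contributes at most $Ct^{0.95}B$. For the other terms we may assume $|v|\le1$.

*The term $A_{\rm old}$.* Fix $a\in U$ and put $\sigma=|v-a|$. The last inclusion in (G3) gives $b_a(t)\le b_a(\tau)+t^{-0.49}\sigma$ along the characteristic. Hence

$$\sigma+r^2+b_a(t)\le2t^{-0.49}\big(\sigma+r^2+b_a(\tau)\big).$$

By (M), the contribution is at most $Ct^{-0.98}\,tL(t)\,BA_{\rm old}\le Ct^{0.019}BA$. This term is the one exception to the rate stated above, and it too is at most $\frac14BA$ for small $t_0$.

*The plate terms.* Let $\mathcal I_j=\mathcal D\big(LB(H_j+H_j')\big)$ and $\sigma=|v-a_j|$. On the support of the integrand, $\kappa_j\le C\tau^{-0.04}$. So (M) gives

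$$\mathcal I_j\le Ct^{0.95}B\,(\sigma+r^2)^{-2}.\tag{5.5}$$

This is at most $Ct^{0.95}BA$ in each of the following two situations:

- $j$ is young at time $t$ and $y_j(t,x)\le0$;
- $j$ is old at time $t$ and $y_j(t,x)\le1$, so that $b_{a_j}=0$.

By (G1), at most one $j$ is in either situation.

Consider any other $j$, and put $Y=\min(1,y_j(t,x))>0$. Note that $Y=1$ if $j$ is old.

The term $H_j'$ vanishes along the characteristic. Indeed, if $\sigma\le r_j^{1.95}$, then by (G2) $y_j$ changes by at most $tr_j^{0.44}$. This is at most $1$, and it is at most $\eta_j$ if $j$ is young at time $t$. So an earlier value $y_j\le-\eta_j$ would put $j$ in one of the two situations above.

To estimate $H_j$, put

$$Q=\kappa_jt^2/h_j^2=t^{-1.06}(t/r_j)^{3.06}.$$

If $t\sigma\le h_jY/2$, then $y(\tau)\ge Y/2$ throughout, and $H_j\le8Y^{-3}$. Otherwise $\kappa_j\sigma^{-2}\le4QY^{-3}$, and

$$H_j(\tau)\le\min\{4QY^{-3},|y(\tau)|^{-3}\}\le(4Q)^{6/7}\,Y^{-3}\big(Y/|y(\tau)|\big)^{3/7}.$$

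We have $Q^{6/7}\le t^{-0.91}\max(1,t/r_j)^3$. On the support of $H_j$ we also have $z(\tau)\le Cr_j$, while $z(t)\ge t$. So (M) gives $B(\tau)\le C\min(1,r_j/t)^4B$ there. In both cases, using Lemma 8 in the second, we obtain

$$\mathcal I_j\le Ct^{0.08}\min(1,r_j/t)\,Y^{-3}B.\tag{5.6}$$

At most one $j$ has $Y<1$. That plate is young, and (5.5) and (5.6) together give $\mathcal I_j\le Ct^{0.08}BA$. The sum of (5.6) over all $j$ with $Y=1$ is at most $Ct^{0.08}\log(1/t)\,B$.

Adding all the contributions, $\mathcal D\Phi(S)\le Ct^{0.019}BA\le BA$. ∎

## 6. The ignited solution

Let $k(i,j)$ be the least $k\ge j$ with $i(k)=i$. Set

$$K_j=\prod_{i=1}^{n-1}\Big[-\frac{r_{k(i,j)}}{2n},\frac{r_{k(i,j)}}{2n}\Big],\qquad Z_j=\big[-\tfrac92h_j,-\tfrac72h_j\big],\qquad I_j=\big[\tfrac12t_j,\tfrac32t_j\big].$$

All sides of $K_j$ are comparable to $r_j$. The boxes $K_j$ and $K_{j+1}$ differ only in the direction $i(j)$. For $t\in I_j$, plate $j$ is young, and $y_j\le-\frac14$ on $X_j(t)+K_j\times Z_j$.

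Put $\mu_j=\rho_jr_j^{1.015}$. The following condition says that particles from plate $j+1$ have reached the height of plate $j$.

**Condition $(\mathrm I_j)$ on $F$.** There is a measurable $\psi:K_{j+1}\to[0,1]$, with mean at least $1-1/j$, such that

$$\int_{|v-a_{j+1}|\le V/4}F\big(t,X_{j+1}(t)+(\xi,x_n),v\big)\,dv\ge\mu_j\psi(\xi)$$

for almost every $(t,\xi,x_n)\in I_j\times K_{j+1}\times Z_j$.

Define

$$\mathcal S_{\rm ign}=\{S\in\mathcal S:\ F_S\text{ satisfies }(\mathrm I_j)\text{ for all }j>j_0\}.$$

This set is convex. It is closed, as one sees by taking weak limits of the functions $\psi$.

It is also nonempty. If $E$ is large, then $\mathcal S$ contains

$$S_*=z^{-4}B\,\mathbf 1_{\{t\le t_0,\ |x|\le1,\ |v|\le1\}}.$$

At the points in $(\mathrm I_j)$, integration over $\tau\in[t/2,t]$ gives $\mathcal DS_*\ge cr_j\rho_j$ for $|v|\le1$. So $(\mathrm I_j)$ holds with $\psi=1$.

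**Proposition 10.** Let $S\in\mathcal S$, and suppose that $F_S$ satisfies $(\mathrm I_j)$ for some $j>j_0+1$. Then:

1. The temperature of $F_S$ is at least $r_j^{1.02}$ on a subset of $\{t\in I_j,\ y_j\le-\frac14\}$ of positive measure.
2. $F_{\Phi(S)}$ satisfies $(\mathrm I_{j-1})$.

In particular, $\mathcal S_{\rm ign}$ is invariant under $\Phi$.

*Proof.* Put $\delta=j^{-4}$.

*Step 1: most of $K_j$ is exposed.* The set $\Gamma=\{\psi\ge\delta\}$ has relative measure at least $1-1/j-\delta$ in $K_{j+1}$.

Call a line in the direction $i(j)$ *good* if $\Gamma$ occupies at least a fraction $\delta$ of its intersection with $K_{j+1}$. By Fubini's theorem, the good lines make up a fraction at least $1-1/j-2\delta$ of the lines in this direction that meet $K_{j+1}$. The same lines meet $K_j$. So the set $\Gamma'\subset K_j$ of points on good lines has relative measure at least $1-1/j-2\delta$.

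Let $(\tau,\xi,x_n)\in I_j\times\Gamma'\times Z_j$. Call the space-time point $(\tau,X_j(\tau)+(\xi,x_n))$ *exposed* if

$$\xi+(\tau-t_j)(a_j-a_{j+1})'\in\Gamma.$$

As $\tau$ runs through $I_j$, this shift covers $[-2r_j,2r_j]$ in the direction $i(j)$. Hence each $\xi\in\Gamma'$ is exposed for a set of times of measure at least $c\delta r_j$. By (3.1) and $(\mathrm I_j)$, at exposed points

$$\int_{|v-a_{j+1}|\le V/4}F_S\,dv\ge\delta\mu_j.\tag{6.1}$$

*Step 2: the fields at exposed points.* By (G4), the free transport of $f_j$ has density $\rho_j$ at such a point, and its velocities are within $r_j^2$ of $a_j$. By (3.3), (4.1) and (2.5), the rest of $F_S$ has mass and energy at most $\rho_jr_j^{0.999-o(1)}$. Therefore

$$\rho_j\le\rho\le2\rho_j,\qquad |u-a_j|^2+nT\le r_j^{0.998}.$$

In particular, the velocities in (6.1) are at distance at least $V/2$ from $u$. So $T\ge c\delta r_j^{1.015}$, and

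$$r_j^{0.51}\le\sqrt T\le r_j^{0.499}.\tag{6.2}$$

This proves assertion 1.

At least half of the mass lies within $r_j^2$ of $a_j$. Hence

$$|u-a_j|\le r_j^2+\sqrt{2nT}\le C\sqrt T.\tag{6.3}$$

*Step 3: choosing a thermal speed.* The range (6.2) meets at most $Cj$ dyadic intervals $[s,2s)$. For each $\xi\in\Gamma'$ we can therefore choose, measurably, a dyadic number $s(\xi)$ with the following property. The set of $(\tau,x_n)$ for which the point is exposed and $\sqrt T\in[s(\xi),2s(\xi))$ has measure at least $c\delta r_jh_j/j$.

For each value $s$, tile $K_j$ by congruent boxes with sides between $sr_j$ and $2sr_j$. Discard the points with $s(\xi)=s$ from every box in which they occupy a fraction less than $\delta$. In total we discard a fraction at most $Cj\delta$ of $K_j$. The remaining set $\Gamma''$ has relative measure at least

$$1-\frac1j-(2+Cj)\,j^{-4}\ge1-\frac1{j-1}.$$

*Step 4: emission.* Fix $\xi\in\Gamma''$, $t\in I_{j-1}$ and $x_n\in Z_{j-1}$. Put $s=s(\xi)$ and $x=X_j(t)+(\xi,x_n)$.

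Let $\Sigma$ be the set of exposed points $(\tau,\tilde x)$, with $\tilde x=X_j(\tau)+(\tilde\xi,\tilde x_n)$, at which $\sqrt T\in[s,2s)$ and $\tilde\xi$ lies in the same box of the $s$-tiling as $\xi$. By Step 3,

$$|\Sigma|\ge c\,\delta(sr_j)^{n-1}\cdot\delta r_jh_j/j.$$

On $\Sigma$ we have $\chi=1$, and $t-\tau$ is comparable to $r_j$. The velocity $v=(x-\tilde x)/(t-\tau)$ satisfies

$$|v-a_j|=\frac{|(\xi-\tilde\xi,\ x_n-\tilde x_n)|}{t-\tau}\le C\Big(s+\frac{h_j}{r_j}\Big)\le Cs\le\frac V4,$$

where we used $h_j/r_j=r_j^{0.51}\le2s$. By (6.3), it follows that $M[F_S](\tau,\tilde x,v)\ge c\rho_js^{-n}$.

Changing variables from $v$ to $\tilde x$, we find

$$\int_{|v-a_j|\le V/4}\mathcal D\Phi(S)(t,x,v)\,dv\ \ge\ c\,r_j^{-n}\rho_js^{-n}|\Sigma|\ \ge\ c\,j^{-9}\rho_j\frac{h_j}s\ \ge\ c\,j^{-9}\rho_jr_j^{1.011}.$$

This exceeds $\mu_{j-1}$, because $\mu_{j-1}\le\rho_jr_j^{1.015-o(1)}$ by (2.4). So $(\mathrm I_{j-1})$ holds with $\psi=\mathbf 1_{\Gamma''}$. ∎

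**Corollary 11.** For every $g$ satisfying (3.2) and all large $j_0$, the map $\Phi$ has fixed points $S^0\in\mathcal S_{\rm quiet}$ and $S^1\in\mathcal S_{\rm ign}$. The functions $F_{S^0}$ and $F_{S^1}$ differ in the region $\{\chi=1\}$ on every time interval $(0,\delta)$.

*Proof.* Existence follows from Lemma 6 and Propositions 9 and 10. For each $j>j_0+1$, the temperature of $F_{S^1}$ is at least $r_j^{1.02}$ at the exposed points of plate $j$. By (5.1), the temperature of $F_{S^0}$ is at most $r_j^{3.94}$ there. These points form a set of positive measure, with times in $I_j$. ∎

## 7. Proofs of Theorems 2 and 3

*Proof of Theorem 2.* Equation (1.1) is invariant under translations in $x$ and under $f\mapsto f(t,Rx,Rv)$. So we may assume that the given function $g$ is supported in $\{|v|\le1\}$ and vanishes for $x$ near $0$. Then (3.2) holds.

Corollary 11 gives two solutions with datum $g+\sum_{j\ge j_0}f_j$. They are admissible by (a) and (b). The datum tends to $g$ as $j_0\to\infty$. ∎

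*Proof of Theorem 3.* Apply Corollary 11 with $g=0$ and $\chi=\mathbf 1_{\{x_n>-t\}}$. Let $e_n$ be the last basis vector. For $F=F_{S^0}$ or $F=F_{S^1}$, and $x_n>0$, set

$$f(t,x,v)=e^{-t}F(t,x-te_n,v-e_n),\qquad g_{\rm in}(t,x',v)=e^{-t}f_0\big((x',0)-tv,\ v-e_n\big).$$

The function $f_0$ is smooth and compactly supported. It vanishes when $x_n>0$ and when $|v_n|\ge\frac12$. So $g_{\rm in}$ has the stated properties.

Let $t_b=x_n/v_n$ if $v_n>0$, and $t_b=\infty$ otherwise. The identity $F=F^0+\mathcal D(\chi M[F])$ becomes

$$f=e^{-t_b}g_{\rm in}(t-t_b,x'-t_bv',v)\mathbf 1_{t\ge t_b}+\int_0^te^{-(t-\tau)}M[f](\tau,x-(t-\tau)v,v)\,\mathbf 1_{x_n-(t-\tau)v_n>0}\,d\tau .$$

This is the mild formulation of the inflow problem with zero initial datum, as in [6]. The two solutions are admissible by (a) and (b), and they differ by Corollary 11. ∎

## 8. Proof of Theorem 1

Let $\Omega$ be a torus, and let $g_0$ be the function to be approximated. After a translation and a scaling, $g_0$ is supported in $\{|v|\le1\}$ and vanishes for $x$ near $0$. Take

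$$g=g_0+\varepsilon\,\tilde w(x)\varphi(v),$$

where $\tilde w$ is smooth, equals $w(|x|)$ near $0$, and is positive away from $0$.

Then (3.2) holds, and the density of $f_0$ vanishes only at $0$. Choosing first $\varepsilon$ small and then $j_0$ large makes $f_0$ as close to $g_0$ as we wish.

From now on $f_0$ is fixed, and $t$ ranges over an arbitrary bounded interval. Constants may depend on both.

For every $(t,x)$, a fixed positive fraction of the velocities $|v|\le\frac12$ satisfy $|x-tv|\ge cr$. So, by (2.4), the density of every $F_S$ with $S\in\mathcal S$ obeys

$$\rho\ge c\,w(cr)\ge c'\,r\,w(r).\tag{8.1}$$

### 8.1. Every fixed point in $\mathcal S$ is smooth

The upper and lower bounds on the density differ only by a fixed power of $r$, while $w$ vanishes to infinite order. We show that each derivative costs only a further power of $r$.

Let $S\in\mathcal S$ be a fixed point. Write $F=F_S$, $M=M[F]=S$ and $m=\int(1,v,|v|^2)F\,dv$. Put $w_K(s)=s^{-K}w(s)$, and set $p(t)=p(1)$ for $t>1$. Call a function of $(t,x)$

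- *flat* if it is $O(w_K(r))$ for some $K$;
- *tame* if it is $O(r^{-K})$ for some $K$.

We use two elementary inequalities:

$$w_K(s)\le C_Kw_K(s')\quad(s\le s'),\qquad w_K(z)\le w_K(r)[v]^{p(t)}.\tag{8.2}$$

The first holds because $w_K$ is increasing near $0$. The second follows from $r\le z\le r[v]$ and (2.4). Also, by (2.4), changing $r$ by a bounded factor changes $w_K(r)$ by at most a factor $C/r$.

Let $K_0=2n+4$. For every $N$,

$$F+t^{1/8}M\le C_N\,w_{K_0}(z)\,[v]^{-N-p(t)}.\tag{8.3}$$

For small $t$ this follows from (c) and (4.1), since $q(t)-p(t)\to\infty$. For $t$ bounded away from $0$ it follows from (a).

By (8.2) and (2.3), we also have

$$F+M\le C_Nw_{K_0}(r)[v]^{-N}.\tag{8.4}$$

Thus $m$ is flat. By (8.1), a flat function divided by $\rho$ is tame, so $u$ and $T$ are tame. So is $1/T$, because Chebyshev's inequality gives $\rho\le CT^{n/2}\|F(t,x,\cdot)\|_\infty$.

Let $m^0$ denote the moments of $F^0$. All $x$-derivatives of $m^0$ are flat, because each derivative of $f_0$ is $O(w_K(\min(1,|x|)))$ for some $K$.

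**Claim.** Every weak derivative $\partial_x^\alpha m$ is flat.

Assume this for $|\alpha|\le k$. For such $\alpha$ and any $\beta$, the chain rule gives

$$\partial_x^\alpha\partial_v^\beta M=M\cdot\Pi,\tag{8.5}$$

where $\Pi$ is a polynomial in $v$ and in the tame quantities $u$, $T^{\pm1}$ and $\rho^{-1}\partial_x^\gamma m$ with $|\gamma|\le k$.

Let $G$ be (8.5) multiplied by any polynomial in $v$. By (8.3) and the inequality $1/r\le[v]/z$, there is $K$ such that, for all $N$,

$$|G|\le C_N\,t^{-1/8}w_K(z)[v]^{-N-p(t)}.$$

Now use (8.2), the monotonicity of $z$, and $p(t)\le p(\tau)$. With $r=r(t,x)$ and $0<\tau\le t$, we get

$$|G(\tau,x-(t-\tau)v,v)|+|G(\tau,x,v)|\le C_N\,\tau^{-1/8}w_K(r)[v]^{-N}.\tag{8.6}$$

Below, $K$ may increase from line to line.

Take $G=(1,v,|v|^2)\partial_x^\alpha M$ with $|\alpha|\le k$. Then (8.6) holds for both $G$ and $\nabla_vG$, and

$$\partial_x^\alpha m=\partial_x^\alpha m^0+\int_0^tJ_\tau\,d\tau,\qquad J_\tau(t,x)=\int G(\tau,x-(t-\tau)v,v)\,dv.$$

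Changing variables to $\tilde x=x-(t-\tau)v$ and differentiating gives

$$\nabla_xJ_\tau=\frac1{t-\tau}\int(\nabla_vG)(\tau,x-(t-\tau)v,v)\,dv.\tag{8.7}$$

*The first half derivative.* By (8.6) and (8.7),

$$|J_\tau|+(t-\tau)|\nabla_xJ_\tau|\le C\tau^{-1/8}w_K(r).$$

So for $|\tilde x-x|\le r/2$,

$$|J_\tau(t,\tilde x)-J_\tau(t,x)|\le C\tau^{-1/8}(t-\tau)^{-1/2}w_K(r)\,|\tilde x-x|^{1/2}.$$

Integrating in $\tau$, we find that $\partial_x^\alpha m$ has a flat $C^{1/2}$ bound on such balls, for every $|\alpha|\le k$.

The tame quantities in (8.5) therefore have tame $C^{1/2}$ bounds there. The function $\rho^{-1}\nabla_vG$ depends smoothly on these quantities, with derivatives that are tame uniformly in $v$. Hence, for $|\tilde x-x|\le r(\tau,x)/2$,

$$\sup_v|\nabla_vG(\tau,\tilde x,v)-\nabla_vG(\tau,x,v)|\le Cw_K(r(\tau,x))\,|\tilde x-x|^{1/2}.\tag{8.8}$$

*The second half derivative.* Write $\Delta=t-\tau$. Since $\int\nabla_vG(\tau,x,v)\,dv=0$, we may subtract $\nabla_vG(\tau,x,v)$ from the integrand in (8.7).

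Suppose that $\Delta\le r^2/64$, so that $r(\tau,x)\ge r/2$. Split the integral at $|v|=R:=\Delta^{-1/(4n+2)}$.

- For $|v|\le R$ we have $\Delta|v|\le r/8$, so (8.8) applies. This part is at most $Cw_K(r)\Delta^{1/2}R^{n+1/2}=Cw_K(r)\Delta^{1/4}$.
- For $|v|>R$, (8.6) with $N$ large gives at most $C\tau^{-1/8}w_K(r)\Delta^{1/4}$.

Thus

$$|\nabla_xJ_\tau|\le C\tau^{-1/8}(t-\tau)^{-3/4}w_K(r).$$

If $\Delta>r^2/64$, the same bound follows directly from (8.6) and (8.7), after increasing $K$. Integrating in $\tau$ shows that $\nabla_x\partial_x^\alpha m$ is flat. The claim follows by induction.

By the claim, (8.4) and (8.5), each $(x,v)$-derivative of $M$ is $O(w_K(r)[v]^{-N})$ for some $K$ and all $N$. By (8.6) and the formula $F=F^0+\mathcal DM$, the same holds for $F$, and these derivatives of $F$ are continuous in $(t,x,v)$.

Away from $(t,x)=(0,0)$, the Maxwellian $M$ is a smooth function of $(m,v)$. The equation $\partial_tF=M-v\cdot\nabla_xF$ and the chain rule, as in (8.5), now give bounds of the same form for all time derivatives, by induction on their order.

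Every derivative of $F$ vanishes to infinite order as $r\to0$. So $F$ is smooth at $(t,x)=(0,0)$ as well, and it has the decay stated in Theorem 1. Finally, (8.1) gives $M>0$ for $t>0$, and hence $F>0$ for $t>0$.

### 8.2. A continuum of solutions

We adapt Kneser's classical connectedness argument for ordinary differential equations.

Fix $\delta>0$. By (8.1) and (a), on any interval $[\delta,t_*]$ the moments of all $F_S$ with $S\in\mathcal S$ lie in one compact subset of $\{\rho>0,\ T>0\}$. Since $\mathcal S$ is convex, the mean value theorem gives

$$\|\Phi(S)(t)-\Phi(\tilde S)(t)\|\le C_\delta\int_0^t\|S(\tau)-\tilde S(\tau)\|\,d\tau\qquad(\delta\le t\le t_*),\tag{8.9}$$

in the norm of $L^1((1+|v|^2)\,dx\,dv)$.

Let $S^0\ne S^1$ be the fixed points of Corollary 11. Choose a bounded linear functional $\Lambda$ on the Hilbert space of Section 4 with $\Lambda S^0<\Lambda S^1$. Let $\gamma$ be any number strictly between these two values, and let $\pi$ be the nearest-point projection of $\mathbb R$ onto $[0,1]$. Consider the map

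$$(S,\theta)\longmapsto\Big(\mathbf 1_{t\le\delta}\big((1-\theta)S^0+\theta S^1\big)+\mathbf 1_{t>\delta}\,\Phi(S),\ \ \pi(\theta+\gamma-\Lambda S)\Big).$$

Conditions (a)–(c) are convex and are imposed separately at each time. So this is a weakly continuous self-map of $\mathcal S\times[0,1]$, and it has a fixed point $(S_\delta,\theta_\delta)$.

If $\theta_\delta=0$, then (8.9) and Gronwall's inequality give $S_\delta=S^0$. But then $\theta_\delta=\pi(\gamma-\Lambda S^0)>0$, a contradiction. In the same way, $\theta_\delta\ne1$. Hence $0<\theta_\delta<1$, which forces $\Lambda S_\delta=\gamma$.

By Lemma 6, any weak limit point $S$ of $S_\delta$ as $\delta\to0$ satisfies $S=\Phi(S)$ and $\Lambda S=\gamma$. Different values of $\gamma$ give different solutions, and all of them are smooth by Section 8.1. This proves Theorem 1. ∎
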